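\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Spinning Brownian motion:\\ a short proof of uniqueness of the stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spinning Brownian motion is a reflected Brownian motion in a bounded $C^2$ domain whose
direction of reflection depends on a vector, the spin, that moves only at the boundary.
We give a short proof of Duarte's theorem that this degenerate diffusion has a unique
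stationary distribution.

The proof couples two copies of the process so that they share one local time, and uses no
excursion theory. It does not need the spanning hypothesis of the original theorem, and it
identifies the support of the stationary distribution.
\end{abstract}

\section{Introduction}

Fix a bounded domain $D\subset\RR^n$ of class $C^2$, with interior unit normal $\vec n$.
Following Duarte \cite{Du}, we call \textbf{spinning Brownian motion (SBM)} the
$\overline D\times\RR^p$-valued solution $Z=(X,S)$ of
\begin{equation}\label{eq:sbm}
\left\{
\begin{aligned}
dX_t&=dB_t+\vec\gamma(X_t,S_t)\,dL_t,\\
dS_t&=[\vec g(X_t)-\alpha(X_t)S_t]\,dL_t.
\end{aligned}
\right.
\end{equation}
Here $B$ is a Brownian motion in $\RR^n$. The local time $L$ is continuous and nondecreasing,
starts from $0$, and grows only when $X\in\partial D$. The hypotheses are those of \cite{Du}:
\begin{itemize}
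\item $\vec\gamma(x,s)=\vec n(x)+\vec\tau(x,s)$, where $\vec\tau$ is Lipschitz on
$\partial D\times\RR^p$ and tangent to $\partial D$;
\item $\vec g:\partial D\to\RR^p$ and $\alpha:\partial D\to[\alpha_0,\infty)$ are Lipschitz,
with $\alpha_0>0$.
\end{itemize}
Equation \eqref{eq:sbm} has a pathwise unique strong solution from every starting point. This
comes from \cite[Corollary 5.2]{DI}; see \cite[Theorem 2.1]{Du}. Well-posedness is what defines
the process, and it is the only fact about SBM that we take as given.

The model describes a ball that exchanges spin with the walls of its container. The spin
receives no noise of its own, so the usual elliptic arguments for uniqueness of a stationary
distribution do not apply. Let $H$ be the convex hull of
$\{\vec g(x)/\alpha(x):x\in\partial D\}$, a compact set. The main result of \cite{Du}
(Corollary 2.11 of the arXiv version) states that SBM has a unique stationary distribution,
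carried by $\overline D\times H$, provided that
\begin{description}
\item[A1] some $p+1$ values of $\vec g$ generate $\RR^p$ as a convex cone.
\end{description}
As here, the diffusion matrix in that result is the identity. We prove it without \textbf{A1},
and show that the support is all of $\overline D\times H$ (Theorem \ref{th:main}).

The proof in \cite{Du}, like its earlier version \cite{Du2}, adapts the work of Bass, Burdzy,
Chen and Hairer \cite{BBCH} on inert drift. It identifies an exit system, solves a control
problem for the Skorokhod map, applies a support theorem, and patches together conditioned
processes in order to bound a transition probability from below by a multiple of Lebesgue
measure. We know of no other proof. Our argument needs none of these steps, and does not yield
that lower bound.

We use instead the friction term $-\alpha S\,dL$. If $\vec\tau$ did not depend on the spin, two
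copies with the same initial position and the same noise would move together, and their spins
would approach each other at rate $\alpha$ in local time. In general the positions separate,
and then the two local times are hard to compare. Even for normal reflection, the local times of
copies driven by the same noise are mutually singular until the copies meet the boundary
simultaneously with equal normals \cite{Bu}. We therefore rotate the noise of the second copy
and add a drift, so that near $\partial D$ both copies stay at the same distance from
$\partial D$. They then have \emph{the same} local time, and one application of It\^o's formula
shows that the spins contract.

Several ingredients are borrowed. Steering one copy towards another by a change of drift is the
asymptotic coupling method; see \cite{HMS} and the references there, and \cite{ATW} for drifts
that are not Lipschitz on the diagonal. Paying for the drift through Pinsker's inequality and a
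H\"older distance follows \cite{BKS}. The exponential weight that absorbs boundary terms is from
\cite{LS}, and the maximum over pairs of points is in the style of \cite{IL}. Deducing
uniqueness from equicontinuity is also well known; see \cite{KPS}. Our contribution is the
coupling of Proposition \ref{pr:coupling} and its use for SBM.

\subsection{Notation}

We write $K=\overline D\times H$ and $\vec b(x,s)=\vec g(x)-\alpha(x)s$. The law of SBM started
from $z$ is $\PP_z$.

Since $D$ is of class $C^2$, we can fix $a>0$ and a function $\phi\in C^2(\RR^n)$, constant
outside a compact set, with the following properties \cite[Section 14.6]{GT}. On the collar
$U=\{x\in\RR^n:\dist(x,\partial D)\le2a\}$, the function $\phi$ is the signed distance to
$\partial D$, positive in $D$, and $\phi>2a$ on $D\setminus U$. Each $x\in U$ has a unique nearest
boundary point $\pi(x)$, which depends continuously on $x$, and $\nabla\phi(x)=\vec n(\pi(x))$.

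We extend $\vec n$ to $\RR^n$ as $\nabla\phi$, which is Lipschitz. We extend $\vec\gamma$,
$\vec g$ and $\alpha$ to $U$ by composing with $\pi$. Thus $|\vec n|=1$ and
$\vec n\cdot\vec\gamma=1$ on $U$, and It\^o's formula gives
\begin{equation}\label{eq:phi}
d\phi(X_t)=\vec n(X_t)\cdot dB_t+\tfrac12\Delta\phi(X_t)\,dt+dL_t .
\end{equation}

\subsection{Outline}

Section \ref{se:main} treats existence and support, states two estimates, and deduces
uniqueness from them. The two estimates are proved in Section \ref{se:proofs}. Section
\ref{se:examples} gives examples in which \textbf{A1} fails.

\section{Main results}\label{se:main}

\subsection{Existence and support of stationary distributions}

We will twice use the following standard fact on weak limits, a special case of
\cite[Theorem 2.2]{KP}.
\begin{description}
\item[(W)] For each $j$, let $B^j$ be a Brownian motion in some filtration, and let $L^j$ and
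$Y^j$ be continuous and adapted, with $L^j$ nondecreasing. Suppose that $(B^j,L^j,Y^j)$ converges
in law to $(B,L,Y)$, and that $F_j\to F$ uniformly, these functions being bounded and
continuous. Then $B$ is a Brownian motion in the filtration generated by $(B,L,Y)$. The integrals
of $F_j(Y^j)$ against $dB^j$, $dL^j$ and $dt$ converge in law, jointly with the processes, to the
corresponding integrals of $F(Y)$.
\end{description}
The first lemma is also in \cite{Du}. We include its short proof.

\begin{lemma}\label{le:exist}
SBM started in $K$ stays in $K$, and is a Feller process there. Stationary distributions exist,
and all of them are carried by $K$.
\end{lemma}

\begin{proof}
Put $Y_t=\exp\int_0^t\alpha(X)\,dL$. The product rule gives
\begin{equation}\label{eq:spin}
S_t=Y_t^{-1}S_0+Y_t^{-1}\int_0^t\frac{\vec g(X_w)}{\alpha(X_w)}\,dY_w .
\end{equation}
This is a convex combination of $S_0$, with weight $Y_t^{-1}$, and a point of $H$. So
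$\dist(S_t,H)\le e^{-\alpha_0L_t}\dist(S_0,H)$. In particular $K$ is invariant and the paths of
$S$ are bounded. Also $L_t\to\infty$ a.s., since otherwise $B=X-X_0-\int\vec\gamma\,dL$ would be
bounded. Thus $\dist(S_t,H)\to0$, and every stationary distribution is carried by $K$.

By \eqref{eq:phi}, $L$ is the one-dimensional Skorokhod reflection term of an It\^o process with
bounded coefficients. Hence the laws of $L$, and therefore those of $(B,L,Z)$, are tight as the
starting point ranges over $K$. If $z_j\to z$ in $K$, then by (W) every limit point solves
\eqref{eq:sbm} from $z$; the condition $\int\phi(X)\,dL=0$ also passes to the limit. Uniqueness in
law gives the Feller property. As $K$ is compact, the Krylov--Bogoliubov theorem provides a
stationary distribution.
\end{proof}

\begin{lemma}\label{le:support}
The support of every stationary distribution is $K$.
\end{lemma}

\begin{proof}
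Let $F\subset K$ be the support of a stationary distribution $\mu$. The continuous function
$z\mapsto\EE_z\dist(Z_t,F)$ has $\mu$-integral zero, so it vanishes on $F$. Hence SBM started in
$F$ stays in $F$. Consider the closed set $\Sigma=\{s:\overline D\times\{s\}\subset F\}$. If
$(x,s)\in F$ and $x\in D$, then $s\in\Sigma$, because Brownian motion from $x$ can enter any
given ball in $D$ before it hits $\partial D$.

If $X_0\in\partial D$, then by \eqref{eq:phi} the process $\phi(X_t)-L_t$ starts out as a
Brownian motion with bounded drift, so it takes both signs at arbitrarily small times. Therefore
$L_t>0$ for all $t>0$, and $X$ visits $D$ at arbitrarily small times. In particular
$\Sigma\ne\emptyset$.

Suppose that $y\in H\setminus\Sigma$, and let $s$ be a point of $\Sigma$ nearest to $y$. Since
$y$ is a convex combination of values of $\vec g/\alpha$, some $x\in\partial D$ satisfies
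$(\vec g(x)/\alpha(x)-y)\cdot(s-y)\le0$. Then
\[
\vec b(x,s)\cdot(s-y)\le-\alpha(x)|s-y|^2<0 .
\]
Start SBM from $(x,s)\in F$. Since $d|S-y|^2=2\,\vec b(X,S)\cdot(S-y)\,dL$, we have
$|S_t-y|<|s-y|$ for all small $t>0$. At such a time with $X_t\in D$ we also have $S_t\in\Sigma$,
contrary to the choice of $s$. So $\Sigma=H$.
\end{proof}

\subsection{A coupling near the boundary}

We start two copies at the same boundary point and follow them until they reach distance $a$
from the boundary. The next result says that their spins contract by a fixed factor, and that
all errors are proportional to the initial difference.

\begin{proposition}\label{pr:coupling}
There are constants $\rho\in(0,1)$ and $C_0<\infty$ with the following property. Let
$x\in\partial D$, $s,s'\in H$ and $\delta=|s-s'|$. Some filtered probability space carries
\begin{itemize}
\item an SBM $Z=(X,S)$ started from $(x,s)$, and a stopping time $T$ with $0<T<\infty$;
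\item a Brownian motion $B'$ and a bounded predictable process $v$;
\item an adapted $K$-valued process $Z'=(X',S')$, started from $(x,s')$, which solves
\eqref{eq:sbm} on $[0,T]$ with $dB'+v\,dt$ in place of $dB$,
\end{itemize}
such that, with $G=\{\phi(X_T)=\phi(X'_T)=a\}$,
\begin{gather}
\EE\big[\,|S_T-S'_T|\,\ind_G\big]\le\rho\,\delta,\label{eq:contract}\\
\PP(G^c)+\EE|X_T-X'_T|+\EE\int_0^T\big(|Z_t-Z'_t|+|v_t|^2\big)\,dt\le C_0\,\delta.
\label{eq:errors}
\end{gather}
\end{proposition}

\begin{proof}
See Section \ref{se:proof-coupling}.
\end{proof}

\subsection{Uniqueness of the stationary distribution}

For a $1$-Lipschitz function $f:K\to[-1,1]$ and $\lambda\in(0,1]$, set
\[
u_\lambda(z)=\EE_z\int_0^\infty\lambda e^{-\lambda t}f(Z_t)\,dt,\qquad z\in K.
\]
Then $|u_\lambda|\le1$, and $u_\lambda$ is continuous by Lemma \ref{le:exist}. The coupling
gives a modulus of continuity that does not depend on $\lambda$.

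\begin{proposition}\label{pr:holder}
There are a constant $A$ and, for each compact $E\subset D$, a constant $C_E$, such that
\[
|u_\lambda(x,s)-u_\lambda(x',s')|\le C_E|x-x'|+A|s-s'|^{1/2}
\]
for all $x,x'\in E$, $s,s'\in H$ and $\lambda\in(0,1]$.
\end{proposition}

\begin{proof}
See Section \ref{se:proof-holder}.
\end{proof}

\begin{theorem}\label{th:main}
Spinning Brownian motion has exactly one stationary distribution, and its support is
$\overline D\times H$.
\end{theorem}

\begin{proof}
By Lemmas \ref{le:exist} and \ref{le:support}, only uniqueness remains. The stationary
distributions form a compact convex set whose extreme points are ergodic. So it suffices to show
that any two ergodic ones, $\mu_1$ and $\mu_2$, coincide.

Take $f$ as above. By Birkhoff's theorem, $u_\lambda(z)\to\int f\,d\mu_i$ as
$\lambda\downarrow0$ for $\mu_i$-almost every $z$. By Lemma \ref{le:support}, such points $z$ are
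dense in $K$. By Proposition \ref{pr:holder}, the convergence then holds at every point of
$D\times H$, for both $i=1$ and $i=2$. Hence $\int f\,d\mu_1=\int f\,d\mu_2$ for all such $f$,
and $\mu_1=\mu_2$.
\end{proof}

\section{Proofs}\label{se:proofs}

\subsection{Proof of Proposition \ref{pr:coupling}}\label{se:proof-coupling}

\emph{Step 1: the construction.}
Fix $r\in(0,a)$ so small that, for $y,y'\in U$ with $|y-y'|\le r$,
\begin{equation}\label{eq:r}
\vec n(y)\cdot\vec n(y')\ge0,\qquad
|\phi(y)-\phi(y')-\vec n(y')\cdot(y-y')|\le\tfrac12|y-y'|.
\end{equation}
For such $y,y'$, let $O(y,y')$ be the rotation that takes $\vec n(y)$ to $\vec n(y')$ and fixes
every vector orthogonal to both; it is the identity if they are equal. The matrix $O$ is
continuous in $(y,y')$, and $\|I-O(y,y')\|=|\vec n(y)-\vec n(y')|$. Let $P(y')$ be the orthogonal
projection onto $\vec n(y')^\perp$. Set
\[
m(t)=t+\sup\{|\Delta\phi(y)-\Delta\phi(y')|:y,y'\in\RR^n,\ |y-y'|\le t\},
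\]
a continuous increasing function with $m(0)=0$. For a constant $\Lambda>0$ chosen in Step 2,
define
\[
v(y,y')=\Lambda\,m(|y-y'|)\,P(y')\frac{y-y'}{|y-y'|}
+\tfrac12\big(\Delta\phi(y)-\Delta\phi(y')\big)\,\vec n(y'),\qquad v(y,y)=0 .
\]
The first term will pull $X'$ towards $X$ along a level set of $\phi$. The second will compensate
for the difference in mean curvature. Since $|v(y,y')|\le(\Lambda+1)\,m(|y-y'|)$, the function
$v$ is continuous.

Let $(Z,L)$ solve \eqref{eq:sbm} from $(x,s)$. Using the local time $L$ of this first copy, solve
\begin{equation}\label{eq:copy}
\left\{
\begin{aligned}
dX'&=O(X,X')\,dB+v(X,X')\,dt+\vec\gamma(X',S')\,dL,\\
dS'&=\vec b(X',S')\,dL,
\end{aligned}
\right.
\qquad Z'_0=(x,s'),
\end{equation}
up to the time
\[
T=\inf\{t:\phi(X_t)=a\ \text{ or }\ |X_t-X'_t|=r\}>0 .
\]
No reflection is imposed in \eqref{eq:copy}, and a weak solution exists by the usual compactness
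argument. Namely, restrict the coefficients to the compact set where $X,X'\in U$, $|X-X'|\le r$
and $\dist(S',H)\le1$. Extend them to continuous functions with compact support, and approximate
these uniformly by Lipschitz functions. The approximating equations have strong solutions, whose
laws are tight because the coefficients are uniformly bounded. By (W), any limit point of the laws
of $(B,L,Z,Z')$ solves \eqref{eq:sbm} together with the extended form of \eqref{eq:copy}. Up to
time $T$, both $X$ and $X'$ lie in $U$, and the computation behind \eqref{eq:spin} keeps $S'$ in
$H$. So the extension plays no role. From now on we work on $[0,T]$.

We have $OO^{\mathsf T}=I$, $O^{\mathsf T}\vec n(X')=\vec n(X)$ and
$\vec n(X')\cdot\vec\gamma(X',S')=1$. It\^o's formula and \eqref{eq:phi} therefore give
\[
d\phi(X')=\vec n(X)\cdot dB+\big[\tfrac12\Delta\phi(X')+\vec n(X')\cdot v\big]\,dt+dL=d\phi(X).
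\]
Thus $\phi(X')=\phi(X)$. In particular $X'$ stays in $\overline D$, and $L$ grows only when both
$X$ and $X'$ are on $\partial D$. So $Z'$ solves \eqref{eq:sbm}, with local time $L$, driven by
$dB'+v\,dt$, where $dB'=O\,dB$. Taking $O=I$ and $v=0$ after time $T$ makes $B'$ a Brownian
motion, by L\'evy's theorem.

\medskip\noindent
\emph{Step 2: a supermartingale.}
Write $\xi=X-X'$, $\eta=S-S'$ and $m=m(|\xi|)$. Let $\hat\xi=\xi/|\xi|$, with $\hat\xi=0$ when
$\xi=0$. In this step, $C$ depends only on $D$ and the coefficients of \eqref{eq:sbm}. We have
\begin{align*}
d\xi&=(I-O)\,dB-v\,dt+[\vec\gamma(X,S)-\vec\gamma(X',S')]\,dL,\\
d\eta&=-\alpha(X)\,\eta\,dL+[\vec b(X,S')-\vec b(X',S')]\,dL .
\end{align*}
Apply It\^o's formula to $(|\xi|^2+\varepsilon)^{1/2}$ and let $\varepsilon\downarrow0$. Since
$\|I-O\|\le C|\xi|$, the second-order term is at most $C|\xi|\,dt$, uniformly in $\varepsilon$.
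So $d|\xi|\le\hat\xi\cdot d\xi+C|\xi|\,dt$, with no extra term at $\xi=0$. As
$\phi(X)=\phi(X')$, \eqref{eq:r} gives $|\vec n(X')\cdot\hat\xi|\le\frac12$, and therefore
$\hat\xi\cdot v\ge(\frac34\Lambda-\frac12)\,m$. Using $|\xi|\le m$ and the Lipschitz hypotheses,
we obtain
\begin{align}
d|\xi|&\le dN+(C-\tfrac34\Lambda)\,m\,dt+C(|\xi|+|\eta|)\,dL,\label{eq:xi}\\
d|\eta|&\le(C|\xi|-\alpha_0|\eta|)\,dL,\label{eq:eta}
\end{align}
where $N=\int\hat\xi\cdot(I-O)\,dB$ has an integrand of norm at most $C|\xi|$.

Fix one $C$ for which these bounds hold, and choose, in this order,
\[
M=1+\frac{C+1}{\alpha_0},\qquad k=2+\|\Delta\phi\|_\infty+C+MC,\qquad
\tfrac34\Lambda=1+C+Ck+k^2 .
\]
Then $2\le k\pm\Delta\phi\le2k$. By \eqref{eq:phi}, the process $e^{k\phi(X_t)}-t$ stopped at $T$
is a submartingale, so $\EE T\le e^{ka}$ and $T<\infty$.

Let $\theta=e^{-k\phi(X)}$. It takes values in $[\theta_0,1]$, where $\theta_0=e^{-ka}$, and it
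equals $1$ when $L$ grows. By \eqref{eq:phi},
\begin{equation}\label{eq:theta}
d\theta=-k\theta\,\vec n(X)\cdot dB+\tfrac k2\,\theta\,\big(k-\Delta\phi(X)\big)\,dt-k\,dL .
\end{equation}
Define
\[
V=\theta\,|\xi|+(M-\theta/k)\,|\eta|\ \ge0 .
\]
The covariation of $\theta$ and $|\xi|$ is at most $Ck\theta|\xi|\,dt$, and $|\eta|$ has finite
variation. So \eqref{eq:xi}--\eqref{eq:theta} show that, up to a martingale increment,
\begin{align*}
dV\le{}&\theta\,\Big[\big(C-\tfrac34\Lambda+Ck+k^2\big)\,m-|\eta|\Big]\,dt\\
&+\Big[(C+MC-k)\,|\xi|+\big(C+1-(M-1)\alpha_0\big)\,|\eta|\Big]\,dL .
\end{align*}
By the choice of constants, the first bracket equals $-(m+|\eta|)$ and the second is nonpositive.
Since $\xi_0=0$ and $\theta=1$ at time $0$, optional stopping and Fatou's lemma give
\begin{equation}\label{eq:super}
\EE V_T+\theta_0\,\EE\int_0^T(m+|\eta|)\,dt\le V_0=(M-1/k)\,\delta .
\end{equation}

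On $G$ we have $V_T\ge(M-\theta_0/k)|\eta_T|$. This proves \eqref{eq:contract} with
\[
\rho=\frac{M-1/k}{M-\theta_0/k}<1 .
\]
Finally, \eqref{eq:errors} follows from \eqref{eq:super} and the bounds
\[
\theta_0|\xi_T|\le V_T,\qquad \ind_{G^c}\le|\xi_T|/r,\qquad
|Z-Z'|\le m+|\eta|,\qquad |v|^2\le(\Lambda+1)^2\,m(r)\,m .
\]
\qed

\subsection{Proof of Proposition \ref{pr:holder}}\label{se:proof-holder}

Write $u=u_\lambda$. By the Markov property, for any SBM $Z$ in $K$ the process
\[
\Phi_t(Z)=\int_0^t\lambda e^{-\lambda w}f(Z_w)\,dw+e^{-\lambda t}u(Z_t)
\]
is a continuous martingale, and $|\Phi_t|\le1$.

Until it hits $\partial D$, the process $X$ is a Brownian motion and $S$ is constant. Hence
$u(\cdot,s)$ solves $\frac12\Delta_xu=\lambda(u-f)$ in $D$, and $|\Delta_xu|\le4$. The interior
gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT} bounds
$\dist(x,\partial D)\,|\nabla_xu(x,s)|$ by a constant that depends only on $D$. This gives the
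constants $C_E$. Let $C_1$ be the one for $E=\{\phi=a\}$.

It remains to treat the spin variable. Let $\ell=(\operatorname{diam}H)^{1/2}$, so that
$|s-s'|\le\ell\,|s-s'|^{1/2}$ on $H$, and put
\[
C_2=\sqrt{C_0}+(2+C_1)\,C_0\,\ell,\qquad A=\ell+\frac{C_2}{1-\sqrt\rho}.
\]
These constants do not depend on $\lambda$. We must show that
\[
\Theta=\max_{x\in\overline D,\ s,s'\in H}\Big[u(x,s)-u(x,s')-A|s-s'|^{1/2}\Big]
\]
is not positive. Suppose that $\Theta>0$. Let $(x,s,s')$ be a maximizer and let $\delta=|s-s'|$,
so that
\begin{equation}\label{eq:max}
u(x,s)-u(x,s')=\Theta+A\sqrt\delta .
\end{equation}

\medskip\noindent
\emph{Case 1: $x\in D$.}
Run SBM from $(x,s)$ and from $(x,s')$ with the same Brownian motion, up to their common hitting
time $T_0>0$ of $\partial D$. The positions agree and the spins do not move. Optional stopping
gives
\[
u(x,s)-u(x,s')\le\EE\Big[(1-e^{-\lambda T_0})\,\delta
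+e^{-\lambda T_0}\big(\Theta+A\sqrt\delta\big)\Big].
\]
Since $\delta\le A\sqrt\delta<\Theta+A\sqrt\delta$, this contradicts \eqref{eq:max}.

\medskip\noindent
\emph{Case 2: $x\in\partial D$.}
Use the coupling of Proposition \ref{pr:coupling}. Then $u(x,s)=\EE\,\Phi_T(Z)$. For fixed $t$,
define $\QQ$ by
\[
\frac{d\QQ}{d\PP}=\exp\Big(-\int_0^{t\wedge T}v\cdot dB'-\frac12\int_0^{t\wedge T}|v|^2\,dw\Big).
\]
By Girsanov's theorem and pathwise uniqueness, under $\QQ$ the process $Z'$ agrees with an SBM up
to time $t\wedge T$. So $u(x,s')=\EE^{\QQ}\,\Phi_{t\wedge T}(Z')$. The relative entropy of $\PP$
with respect to $\QQ$ is $\frac12\EE\int_0^{t\wedge T}|v|^2\,dw\le\frac12C_0\delta$. Pinsker's
inequality therefore gives $|u(x,s')-\EE\,\Phi_{t\wedge T}(Z')|\le\sqrt{C_0\delta}$. Letting
$t\to\infty$, and using that $f$ is $1$-Lipschitz and $\lambda\le1$, we get
\[
u(x,s)-u(x,s')\le\sqrt{C_0\delta}+\EE\int_0^T|Z_t-Z'_t|\,dt
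+\EE\Big[e^{-\lambda T}\big(u(Z_T)-u(Z'_T)\big)\Big].
\]
Off $G$ we have $u(Z_T)-u(Z'_T)\le2$. On $G$ both positions lie in $\{\phi=a\}$, so passing
through the point $(X_T,S'_T)$ gives
\[
u(Z_T)-u(Z'_T)\le\Theta+A|S_T-S'_T|^{1/2}+C_1|X_T-X'_T| .
\]
By Jensen's inequality and \eqref{eq:contract},
$\EE[|S_T-S'_T|^{1/2}\ind_G]\le\sqrt{\rho\delta}$. Together with \eqref{eq:errors}, this yields
\[
u(x,s)-u(x,s')\le\Theta\,\EE e^{-\lambda T}+\big(A\sqrt\rho+C_2\big)\sqrt\delta
<\Theta+A\sqrt\delta ,
\]
because $T>0$ and $A\sqrt\rho+C_2\le A$. This again contradicts \eqref{eq:max}. Hence
$\Theta\le0$.
\qed

\section{Examples}\label{se:examples}

Let $D$ be the unit disc, $p=2$ and $\alpha\equiv1$, and let $\vec\tau$ be any Lipschitz
tangential field.

If $\vec g(x)=x+c$ with $|c|\ge1$, then $c\cdot\vec g\ge0$ on $\partial D$, so \textbf{A1} fails.
By Theorem \ref{th:main} the stationary distribution is unique, and its spin marginal has as
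support the closed unit disc centred at $c$.

If $\vec g(x)=(x^1,0)$, then $H$ is a segment. The stationary distribution is again unique, but
it is singular with respect to Lebesgue measure on $\overline D\times\RR^2$. So the lower bound
used in \cite{Du} cannot hold in the generality of Theorem \ref{th:main}.

Both examples can be brought under \textbf{A1} by restricting the spin to the affine hull of $H$
and moving the origin. The coupling makes such a reduction unnecessary, since it never uses the
directions in which $\vec g$ points.

\begin{thebibliography}{99}

\bibitem{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang, Harnack inequality and heat kernel
estimates on manifolds with curvature unbounded below, \emph{Bull. Sci. Math.} 130 (2006),
223--233.

\bibitem{BBCH} R. F. Bass, K. Burdzy, Z.-Q. Chen and M. Hairer, Stationary distributions for
diffusions with inert drift, \emph{Probab. Theory Related Fields} 146 (2010), 1--47.

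\bibitem{Bu} K. Burdzy, Simultaneous boundary hitting by coupled reflected Brownian motions,
arXiv:1812.08355.

\bibitem{BKS} O. Butkovsky, A. Kulik and M. Scheutzow, Generalized couplings and ergodic rates
for SPDEs and other Markov models, \emph{Ann. Appl. Probab.} 30 (2020), 1--39.

\bibitem{Du} M. A. Duarte, Spinning Brownian motion, \emph{Stochastic Process. Appl.} 125 (2015),
4178--4203; arXiv:1209.0440.

\bibitem{Du2} M. A. Duarte, Spinning Brownian motion II, arXiv:1209.0511.

\bibitem{DI} P. Dupuis and H. Ishii, SDEs with oblique reflection on nonsmooth domains,
\emph{Ann. Probab.} 21 (1993), 554--580; correction, 36 (2008), 1992--1997.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of
Second Order}, 2nd ed., Springer, 1983.

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form
of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related
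Fields} 149 (2011), 223--259.

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order
elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{KPS} T. Komorowski, S. Peszat and T. Szarek, On ergodicity of some Markov processes,
\emph{Ann. Probab.} 38 (2010), 1401--1443.

\bibitem{KP} T. G. Kurtz and P. Protter, Weak limit theorems for stochastic integrals and
stochastic differential equations, \emph{Ann. Probab.} 19 (1991), 1035--1070.

\bibitem{LS} P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with reflecting
boundary conditions, \emph{Comm. Pure Appl. Math.} 37 (1984), 511--537.

\end{thebibliography}

\end{document}
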